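\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\perim}{perim}
\newcommand{\PP}{\mathcal P}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Typical Triangular-Grid Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polygon $P$ in the triangular grid carries a billiards system with a finite number $\cyc(P)$ of trajectories. We determine how $\cyc(P)$ behaves when $P$ is chosen at random among the polygons with prescribed side directions and perimeter at most $N$. If the sides use only two of the three grid directions, then $\cyc(P)$ is bounded in probability. If they use all three, then $\cyc(P)/\perim(P)$ has a positive limit in distribution, and the probability that $\cyc(P)\leq k$ is $O(k/N)$. This bound is sharp. For $n\geq4$, the number of $n$-gons with a single trajectory has order $N^{n-2}$ when $n$ is even and order $N^{n-3}$ when $n$ is odd. For convex polygons, we compute $\cyc(P)$ by a Euclidean algorithm, classify the polygons with one trajectory, and prove that the number with exactly $k$ trajectories is asymptotic to $c_kN^\beta$. Here $\beta\in(2.430,2.477)$ is the growth exponent of the Markoff--Hurwitz equation in four variables. The $O(k/N)$ bound extends to trip permutations of Lam--Postnikov membranes in every dimension.
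\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Triangular-Grid Billiards}
Tile the plane with equilateral triangles of side length $1$ so that one of the three families of grid lines is horizontal. The edges of the tiles are called \dfn{panes}, and a \dfn{grid polygon} is a simple polygon bounded by panes. From the midpoint of each boundary pane of a grid polygon $P$, exactly one of three \dfn{beam directions} points into $P$: northeast, southeast, or west, each parallel to a family of grid lines. A beam sent in that direction first meets the boundary at the midpoint of another pane. The resulting permutation $\pi_P$ of the boundary panes is the \dfn{billiards permutation} of $P$. Its cycles are the \dfn{trajectories} of light in a room whose walls are mirrors. We write $\cyc(P)$ for the number of trajectories and $\perim(P)$ for the number of boundary panes.

Defant and Jiradilok \cite{DJ} introduced this system and asked how $\cyc(P)$ compares with the size of $P$. They proved a sharp bound in terms of area and conjectured that $\cyc(P)\leq(\perim(P)+2)/4$, which Zhu \cite{Zhu} later proved. These results describe the largest possible value of $\cyc(P)$. We are interested in the value that it usually takes, and in how often a few trajectories account for the whole boundary.

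A \dfn{side} of $P$ is a maximal line segment in its boundary, and a \dfn{corner} is an endpoint of a side. The \dfn{shape} of $P$ is the cyclic sequence of unit vectors along its sides, read clockwise. We always count polygons up to translation. Given the shape $s$ of some grid polygon with $n$ sides, let $\PP_s(N)$ be the set of grid polygons of shape $s$ and perimeter at most $N$. The side lengths satisfy two linear equations, so $|\PP_s(N)|\asymp N^{n-2}$ for large $N$. Unless we say otherwise, the constants implied by $O$ and $\asymp$ depend only on $n$.

Our first theorem says that the typical behavior is decided by whether all three families of grid lines occur among the sides.

\begin{theorem}\label{thm:dichotomy}
Choose $P$ uniformly at random from $\PP_s(N)$, and let $k\geq1$.
\begin{enumerate}[(a)]
\item If $s$ uses only two grid directions, then $\mathbb P(\cyc(P)\geq k)=O(1/k)$.
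\item If $s$ uses all three grid directions, then \[\mathbb P(\cyc(P)\leq k)=O(k/N).\] Moreover, as $N\to\infty$, the ratio $\cyc(P)/\perim(P)$ converges in distribution to a random variable that is almost surely positive.
\end{enumerate}
\end{theorem}

Thus, once three directions are present, a typical polygon comes within a constant factor of Zhu's bound. An $a\times b$ parallelogram has $\gcd(a,b)$ trajectories, so the estimate in (a) is best possible. The next theorem shows that the same is true of (b).

\begin{theorem}\label{thm:parity}
Fix $n\geq4$. For large $N$, and uniformly for $1\leq k\leq N$, the number of grid polygons with $n$ sides, perimeter at most $N$, and at most $k$ trajectories is
\[\asymp N^{n-2}\quad\text{if $n$ is even},\qquad\qquad \asymp kN^{n-3}\quad\text{if $n$ is odd}.\]
\end{theorem}

For convex polygons we obtain a complete answer, and the exponent is not an integer. Baragar \cite{Baragar} showed that the Markoff--Hurwitz equation $x_1^2+x_2^2+x_3^2+x_4^2=4x_1x_2x_3x_4$ has $(\log R)^{\beta+o(1)}$ integer solutions of size at most $R$, where $\beta$ is a constant satisfying
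\[2.430<\beta<2.477.\]

\begin{theorem}\label{thm:convex}
For each $k\geq1$, there is a constant $c_k>0$ such that the number of convex grid polygons with perimeter at most $N$ and exactly $k$ trajectories is asymptotic to $c_kN^\beta$ as $N\to\infty$. Uniformly for $N\geq3$ and $1\leq k\leq N$, the number with at most $k$ trajectories is
\[\asymp k^{4-\beta}N^\beta.\]
\end{theorem}

This theorem comes from an algorithm that computes $\cyc(P)$. Suppose the grid lines of one direction cut a convex grid polygon into $H$ strips. To \dfn{stretch} the polygon in that direction is to lengthen its two sides of that direction by $H$ each; a missing side counts as a side of length $0$.

\begin{theorem}\label{thm:classification}
A convex grid polygon has exactly one trajectory if and only if it can be obtained by a sequence of stretches from a triangle of side length $1$, a triangle of side length $2$, or a rhombus of side length $1$.
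\end{theorem}

\subsection{Plabic Graphs and Membranes}
The billiards permutation is the trip permutation of a plabic graph in the sense of Postnikov \cite{Postnikov}. Defant and Jiradilok came to it because grid polygons are minimal membranes of type $A_2$ in the sense of Lam and Postnikov \cite{LP}, and they proposed studying cycles of trip permutations in higher dimensions. Our estimate applies there as well.

Fix a cyclic sequence of roots $\alpha_j=e_{p_j}-e_{q_j}\in\mathbb R^{r+1}$ for $1\leq j\leq n$. A \dfn{loop} with these roots is a closed path that takes $a_j\geq1$ steps equal to $\alpha_j$, for $j=1,\ldots,n$ in turn. The sequence is \dfn{unimodal} if, for each $i$, the nonzero $i$-th coordinates of the roots change sign exactly twice around the cycle. In this case, define the \dfn{trip permutation} of a loop by sending the step that raises the $i$-th coordinate from $h$ to $h+1$ to the unique step that lowers it from $h+1$ to $h$. The trips of a membrane are the level curves of its coordinates at half-integer heights. Hence, up to inversion, this is the trip permutation of every minimal membrane bounded by the loop. The \dfn{root graph} is the multigraph on $\{1,\ldots,r+1\}$ with edges $\{p_j,q_j\}$.

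\begin{theorem}\label{thm:membranes}
Fix a unimodal sequence of roots whose root graph is $2$-connected and contains an odd cycle. Among its loops of length at most $N$, the proportion whose trip permutation has at most $k$ cycles is $O(k/N)$.
\end{theorem}

When $r=2$, the root graph has an odd cycle exactly when all three grid directions occur.

\subsection{Interval Exchanges}
The map $\pi_P$ is a discrete interval exchange in which every interval is flipped, and the closest earlier work belongs to that subject. Nogueira \cite{Nogueira} proved that almost every real interval exchange with flips has a periodic point; see \cite{NPT,ST} for refinements. The positivity statement in Theorem~\ref{thm:dichotomy}(b) is a counterpart of his theorem, although our proof does not use it. We count discrete exchanges by their cylinder diagrams, a method that is standard for orientable square-tiled surfaces \cite{Zorich,DGZZ}. The point is that nonorientability makes one more linear equation independent, and this saves a power of $N$. The lower bounds in Theorem~\ref{thm:parity} use an equidistribution theorem of Delecroix, Goujard, Zograf, and Zorich \cite{DGZZ}.

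Stretching turns out to be a step of the Arnoux--Rauzy algorithm \cite{AR}, run backward. That algorithm is already known to govern the exceptional trajectories of triangle tiling billiards, which are also described by fully flipped exchanges \cite{BDFI,HP}. We count its orbits with a theorem of Gamburd, Magee, and Ronan \cite{GMR}. The same exponent $\beta$ counts one-sided simple geodesics on a thrice-punctured projective plane \cite{HN,Magee}.

\subsection{Outline}
Section~\ref{sec:bands} contains the counting estimate for discrete exchanges. We apply it in Section~\ref{sec:typical} to prove Theorems~\ref{thm:dichotomy}, \ref{thm:parity}, and~\ref{thm:membranes}. Section~\ref{sec:convex}, which can be read independently, proves Theorems~\ref{thm:convex} and~\ref{thm:classification}. Section~\ref{sec:conclusion} lists some questions that remain open.

\section{Bands in a Discrete Exchange}\label{sec:bands}

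A \dfn{row} is an interval $[0,a]$ of positive integer length, divided into unit \dfn{cells}. Its interior integer points are its \dfn{joints}. An \dfn{exchange} consists of an ordered list of $m$ rows, a permutation $\pi$ of all of their cells, and an isometry from each cell onto its image. The exchange is \dfn{connected} if the rows cannot be split into two nonempty $\pi$-invariant families. It is \dfn{orientable} if the rows can be oriented so that all of the isometries preserve orientation.

An \dfn{end} is a cell together with one of its two endpoints, so $\pi$ permutes the ends. Two ends meet at each joint, and the other $2m$ ends are \dfn{outer}. A joint is \dfn{regular} if $\pi$ sends its two ends to the two ends of a joint; otherwise, it is a \dfn{break}. Let $K$ be the number of breaks. In this section, implied constants depend only on $m$ and $K$.

The map $\pi$ sends the regular joints injectively into the set of joints. It therefore splits the joints into some cycles and $K$ paths, each of which finishes at a break. We call these paths \dfn{seams}, and we let $x_i$ be the number of joints in the $i$-th seam.

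Cut the rows at all joints that lie in seams, and call the resulting pieces \dfn{runs}. Since $\pi$ permutes the uncut joints, it maps each run isometrically onto a run. A \dfn{band} is an orbit of runs. Its \dfn{period} $\ell$ is the number of runs in it, and its \dfn{width} is the number of cells in each of them. The map $\pi^\ell$ either fixes each of these runs pointwise or reverses each of them. We call the band an \dfn{annulus} in the first case and a \dfn{M\"obius band} in the second. An annulus of width $w$ contains $w$ cycles of $\pi$, while a M\"obius band of width $w$ contains $\lceil w/2\rceil$ cycles. An orientable exchange has no M\"obius bands.

Each run has two \dfn{extreme} ends. A \dfn{rim} is a $\pi$-orbit of extreme ends. An annulus of period $\ell$ has two rims of size $\ell$, and a M\"obius band of period $\ell$ has one rim of size $2\ell$. The ends along the $i$-th seam form two sequences of the form $e,\pi(e),\ldots,\pi^{x_i-1}(e)$, which we call its \dfn{banks}. The $2K$ banks and the $2m$ outer ends partition the set of extreme ends, so each rim is a cyclic concatenation of banks and outer ends. In particular, there are at most $2K+2m$ bands.

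Number the seams, and number the two banks of each seam. The \dfn{diagram} of the exchange records the cyclic sequence of banks and outer ends along each rim, together with the grouping of the rims into bands. There are $O(1)$ possible diagrams.

\begin{lemma}\label{lem:reconstruct}
An exchange is determined by its diagram, the vector $x=(x_1,\ldots,x_K)$, the widths of its bands, and one further parameter for each annulus. For an annulus of period $\ell$, this parameter has $\ell$ possible values.
\end{lemma}

\begin{proof}
The diagram and $x$ determine the set of extreme ends, the action of $\pi$ on that set, and the pairs of extreme ends that meet at a joint. Let $\sigma$ be the involution that swaps the two extreme ends of each run; it commutes with $\pi$. On the rim of a M\"obius band of period $\ell$, we have $\sigma=\pi^\ell$. On the rims of an annulus, $\sigma$ is determined by its value at one chosen end, and this value is one of the $\ell$ ends on the other rim.

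Once $\sigma$ is known, we can list the runs in each row by starting at its left outer end and alternately crossing a run and a joint. The widths give the lengths of these runs. Finally, the action of $\pi$ on a run is determined by its action on the extreme ends.
\end{proof}

For a rim $R$, let $f_R(x)$ be the total length of the banks in $R$, regarded as a linear form on $\mathbb R^K$. The size of $R$ is $f_R(x)$ plus a constant that depends only on the diagram. We attach a linear form $g_B$ to each band $B$ by setting
\[g_B=\begin{cases}f_R-f_{R'}&\text{if $B$ is an annulus with rims $R$ and $R'$},\\ f_R&\text{if $B$ is a M\"obius band with rim $R$}.\end{cases}\]
The two rims of an annulus have equal size, so the diagram prescribes the value $g_B(x)$ for each annulus $B$. For a M\"obius band, the diagram and the period prescribe $g_B(x)$.

\begin{lemma}\label{lem:independent}
In a connected exchange, the forms $g_B$ become linearly independent when any one of them is omitted. If the exchange is also nonorientable and has no M\"obius bands, then all of the forms $g_B$ are linearly independent.
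\end{lemma}

\begin{proof}
Suppose $\sum_Bc_Bg_B=0$, and expand this as $\sum_Rc_Rf_R=0$. Give each extreme end $e$ in the rim $R$ the value $c(e)=c_R$. If $e$ and $e'$ meet at a joint of the $i$-th seam, then the coefficient of $x_i$ in our relation is $c(e)+c(e')$. Hence, $c(e)=-c(e')$. It follows that $|c|$ is constant along each row. It is also $\pi$-invariant, so connectedness implies that all of the numbers $|c_B|$ are equal. This proves the first statement.

Now suppose the $c_B$ are nonzero and every band is an annulus. The two extreme ends of a run then have opposite values. Orient each run from its negative end to its positive end. Adjacent runs receive compatible orientations, and $\pi$ preserves these orientations. Thus, the exchange is orientable.
\end{proof}

\begin{proposition}\label{prop:count}
Consider the connected exchanges with $m$ rows, $K$ breaks, and at most $N$ cells.
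\begin{enumerate}[(a)]
\item For $w\geq1$, there are $O(wN^K)$ nonorientable ones in which every M\"obius band has width at most $w$.
\item There is a constant $L=L(m,K)$ such that, for $w>0$, there are $O(N^{K+1}/w)$ orientable ones containing a band of width at least $w$ and period greater than $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a diagram with $a$ M\"obius bands and $b$ annuli. We use Lemma~\ref{lem:reconstruct} together with two observations. First, $x$ lies in $\{1,\ldots,N\}^K$, so prescribing the values of $j$ independent linear forms leaves at most $N^{K-j}$ choices for $x$. Second, a band of period $\ell$ has width at most $N/\ell$. Once $x$ is known, there are therefore at most $(N/\ell)\cdot\ell=N$ choices for the width and the extra parameter of each annulus.

We begin with (a). Lemma~\ref{lem:independent} shows that the $b$ forms attached to the annuli are independent. If $a\leq1$, then there are at most $N^{K-b}\cdot N^b\cdot w$ exchanges, as desired.

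Suppose $a\geq2$. At the cost of a factor of $a$, we may assume that the periods $\ell_1,\ldots,\ell_a$ of the M\"obius bands satisfy $\ell_a\geq\ell_i$ for all $i$. Let $\varphi(\ell)=\min(w,N/\ell)$ and $\theta=1/(a-1)$. The $i$-th M\"obius band has at most $\varphi(\ell_i)$ possible widths, and
\[\varphi(\ell_a)\leq\prod_{i<a}\varphi(\ell_i)^\theta.\]
By Lemma~\ref{lem:independent}, fixing $\ell_1,\ldots,\ell_{a-1}$ leaves at most $N^{K-b-(a-1)}$ choices for $x$. The number of exchanges is thus at most
\[N^{K-(a-1)}\Bigg(\sum_{\ell\geq1}\varphi(\ell)^{1+\theta}\Bigg)^{a-1}.\]
The inner sum is at most $\int_0^\infty\varphi(u)^{1+\theta}\,du=aNw^\theta$. This gives the bound $a^{a-1}wN^K$.

For (b), we have $a=0$, and the forms $g_B$ span a space of dimension at least $b-1$. Fix an annulus, and let $R$ be one of its rims. If $f_R$ lies in this span, then the period of the annulus is determined by the diagram. Choose $L$ larger than all of the finitely many periods that arise in this way. If $f_R$ does not lie in the span, then prescribing the period leaves at most $N^{K-b}$ choices for $x$. An annulus of width at least $w$ has period at most $N/w$, so there are at most $(N/w)\cdot N^{K-b}\cdot N^b$ exchanges.
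\end{proof}

\section{Polygons of a Fixed Shape}\label{sec:typical}

Fix a shape $s$ with $n$ sides, and choose one side to be the first. We will need to consider \dfn{real polygons} of shape $s$, whose side lengths need not be integers. Their side lengths fill a nonempty open cone $U$ in a rational vector space of dimension $n-2$. The cone $U$ is described by finitely many linear inequalities, combined by unions and intersections, and its integer points are the grid polygons of shape $s$.

Choose linear coordinates $z_1,z_2,z_3$ on the plane such that $z_1+z_2+z_3=0$ and such that the grid lines of direction $i$ are the lines on which $z_i$ is a constant integer. If the $j$-th side has direction $i$, let $h_j$ be the value of $z_i$ on it. The numbers $h_1,\ldots,h_n$ determine the polygon and can be perturbed independently. Suppose a fixed nonzero linear form in $h_1,\ldots,h_n$ vanishes on all translates of a polygon. Then the form is invariant under translations, so it confines the side lengths to a hyperplane. This can happen for only $O(N^{n-3})$ polygons in $\PP_s(N)$.

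Each $P\in\PP_s(N)$ defines an exchange with $n$ rows. The rows are the sides, the cells are the boundary panes, and the permutation is $\pi_P$. We map a pane onto its image by moving its points parallel to the beam. Each of these isometries reverses the clockwise orientation of the boundary. The exchange determines the side lengths, so it determines $P$.

\begin{lemma}\label{lem:breaks}
The exchange of a grid polygon with $n$ sides has at most $n-3$ breaks.
\end{lemma}

\begin{proof}
Consider the maximal open segments of grid lines in the interior of $P$, each oriented in its beam direction. Exactly one of them starts at each joint, and exactly one finishes there. Consequently, as many of them start at corners as finish at corners. A corner with angle $j\cdot60^\circ$ is an endpoint of $j-1$ of the segments, and the sum of $j-1$ over all corners is $3(n-2)-n=2n-6$. Hence, $n-3$ of the segments finish at corners.

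If the segment that starts at a joint also finishes at a joint, then the beams on its two sides travel next to it and land on adjacent panes of one side of $P$. The starting joint is then regular.
\end{proof}

\begin{lemma}\label{lem:generic}
All but $O(N^{n-3})$ of the polygons in $\PP_s(N)$ have an exchange that is connected and, if $s$ uses all three directions, nonorientable.
\end{lemma}

\begin{proof}
Call $P$ \dfn{special} if some open segment of a grid line in its interior joins two corners. The $z_i$-coordinate of the corner between sides $j$ and $j+1$ is $h_j$ if side $j$ has direction $i$, is $h_{j+1}$ if side $j+1$ has direction $i$, and is $-h_j-h_{j+1}$ otherwise. Two different corners give the same linear form only if they are the endpoints of one side of direction $i$. A special polygon therefore satisfies one of $O(1)$ nonzero linear equations, so there are $O(N^{n-3})$ special polygons.

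Suppose $P$ is not special. The grid lines of direction $i$ cut $P$ into strips, each containing one beam. Two adjacent strips are separated by an interior segment that has a joint as at least one of its endpoints. Thus, their beams start on the same side of $P$ or finish on the same side of $P$. Any two strips are linked by a chain of adjacent strips, so all of the sides met by beams of direction $i$ lie in one connected component of the exchange. Every side is met by beams of two of the three directions. Any two sides are therefore met by a common direction, and the exchange is connected.

Suppose the exchange is orientable. Give a side the sign $+1$ if its orientation is clockwise and the sign $-1$ otherwise. Every beam joins sides of opposite signs. By the previous paragraph, the sides that emit beams of direction $i$ all have the same sign $\varepsilon_i$, and the sides that receive such beams have sign $-\varepsilon_i$. A side of direction $3$ emits beams of one of the directions $1,2$ and receives beams of the other, so its existence forces $\varepsilon_1=-\varepsilon_2$. If all three directions occur, then $\varepsilon_1=-\varepsilon_2=\varepsilon_3=-\varepsilon_1$, which is impossible.
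\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We first prove (a). We may assume that $k\leq N$ and that the sides have directions $1$ and $2$. Every side either emits or receives beams of direction $3$, and $\pi_P$ swaps these two classes of sides. Hence, the exchange is orientable, and every trajectory has even length.

A beam of direction $i$ with $z_i=\xi$ that hits side $j$ is reflected into a beam whose constant coordinate is $-h_j-\xi$. A trajectory that hits the sides $j_1,\ldots,j_\ell$ in order therefore yields the equation
\[\sum_{p=1}^\ell(-1)^ph_{j_p}=0.\]
The sides in odd positions belong to one class, and those in even positions belong to the other, so the left side is a nonzero form. For any constant $L$, it follows that only $O(N^{n-3})$ polygons have a trajectory of length at most $L$.

By Lemma~\ref{lem:breaks}, there are at most $4n$ bands. If $\cyc(P)\geq k$, then one of them has width at least $k/(4n)$. Proposition~\ref{prop:count}(b) and Lemmas~\ref{lem:breaks} and~\ref{lem:generic} now show that the number of such polygons is $O(N^{n-2}/k+N^{n-3})$. Dividing by $|\PP_s(N)|$ proves (a).

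For (b), note that if $\cyc(P)\leq k$, then every M\"obius band has width at most $2k$. Proposition~\ref{prop:count}(a) and Lemmas~\ref{lem:breaks} and~\ref{lem:generic} show that there are $O(kN^{n-3})$ such polygons. This is the desired estimate.

It remains to establish the limit law. For a real polygon $Q\in U$, following beams defines a piecewise isometry of the boundary of $Q$, away from finitely many points. Let $m_\ell(Q)$ be the length of the set of points of least period $\ell$, and put
\[\rho(Q)=\sum_{\ell\geq1}\frac{m_\ell(Q)}{\ell}.\]
The condition that a boundary point have least period $\ell$ is a finite Boolean combination of linear inequalities in its position and the side lengths. Thus, $m_\ell$ is homogeneous and is linear on each of finitely many polyhedral pieces; in particular, it is continuous almost everywhere. The terms with $\ell>L$ contribute at most $\perim(Q)/L$ to $\rho(Q)$. Hence, $\rho/\perim$ is scale-invariant and continuous almost everywhere.

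If $P$ is a grid polygon, then a trajectory of even length contributes $1$ to $\rho(P)$. A trajectory of odd length contributes $1/2$, since the points of its panes other than the midpoints have twice its period. A trajectory of odd length is the middle of a M\"obius band, so there are $O(1)$ of them. This shows that $\cyc(P)=\rho(P)+O(1)$.

After scaling by $1/N$, the uniform distribution on $\PP_s(N)$ converges weakly to the uniform distribution on $\{Q\in U:\perim(Q)\leq1\}$. By the continuous mapping theorem, $\cyc(P)/\perim(P)$ converges in distribution to $X=\rho(Q)/\perim(Q)$, where $Q$ has the latter distribution. Finally,
\[\mathbb P(X<\varepsilon)\leq\liminf_{N\to\infty}\mathbb P(\cyc(P)\leq\varepsilon N)=O(\varepsilon),\]
so $X>0$ almost surely.
\end{proof}

To prove Theorem~\ref{thm:parity}, we need many polygons with one trajectory. Recall that a permutation of $d$ letters is \dfn{irreducible} if it preserves no proper nonempty initial segment. Such a permutation and a positive integer vector $\lambda$ define an interval exchange without flips, whose intervals have lengths $\lambda_1,\ldots,\lambda_d$.

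\begin{lemma}\label{lem:onecycle}
Fix an irreducible permutation of $d\geq2$ letters. There is a constant $c>0$ such that the number of integer vectors $\lambda\in(T,2T)^d$ whose interval exchange permutes the unit cells in a single cycle is asymptotic to $cT^d$.
\end{lemma}

\begin{proof}
Let $F_1(T)$ be the number in question. Let $F(T)$ be the number of integer vectors in $(T,2T)^d$ whose exchange has exactly one maximal band of periodic orbits, meaning that its suspension has one vertical cylinder. According to \cite[Theorem~1.2]{DGZZ}, we have $F(T)\sim pT^d$, where $p$ is the asymptotic proportion of one-cylinder surfaces among the square-tiled surfaces in the associated component of a stratum. We have $p>0$ because every component contains a one-cylinder surface \cite{KZ} and every one-cylinder diagram contributes positively to the volume \cite[Section~2]{DGZZ}.

If there is one band and its width is $w$, then its returns tile each of the exchanged intervals by segments of length $w$. Thus, $\lambda$ is $w$ times a vector that gives a single cycle. The converse is clear, so $F(T)=\sum_{w\geq1}F_1(T/w)$. Since $F(T)\leq(2T)^d$ for all $T>0$, M\"obius inversion gives $F_1(T)\sim pT^d/\zeta(d)$.
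\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
There are finitely many shapes with $n$ sides, so the upper bound for even $n$ is immediate. If only two directions occur, then they alternate around the boundary, and $n$ is even. The upper bound for odd $n$ therefore follows from Theorem~\ref{thm:dichotomy}(b).

For the lower bounds, let $u$ and $v$ be unit vectors such that $-u$, $-v$, and $u+v$ are the beam directions. Write $(x,y)$ for the point $xu+yv$. Given positive integers $a_1,b_1,\ldots,a_r,b_r$, let $B=b_1+\cdots+b_r$. Form a staircase that starts at $(0,B)$ and has sides
\[a_1u,\ -b_1v,\ a_2u,\ -b_2v,\ \ldots,\ a_ru,\ -b_rv.\]
Together with the two coordinate axes, it bounds a grid polygon $P$ with $2r+2$ sides.

A beam from the staircase travels in direction $-u$ or $-v$ to an axis. It then returns to the staircase in direction $u+v$, keeping $x-y$ constant. If we parametrize the staircase by $x-y$, then $\pi_P^2$ acts on it by translating intervals of lengths $a_1,b_1,\ldots,a_r,b_r$ into the order $b_1,\ldots,b_r,a_1,\ldots,a_r$. This permutation is irreducible. Apply Lemma~\ref{lem:onecycle} with $d=2r$ and $T=N/(4d)$. We obtain $\asymp N^{2r}$ polygons with perimeter at most $N$ and exactly one trajectory, which settles the case $n=2r+2$.

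Now let $n=2r+3$. Each of these polygons $P$ has a $60^\circ$ corner at $(0,B)$. For $1\leq j\leq\min(k,T)$, cut off an equilateral triangle of side length $j$ at this corner to obtain a polygon $P'$ with $n$ sides. A trajectory of $P'$ that avoided the new side would be a trajectory of $P$ that missed the removed panes, and $P$ has no such trajectory. Hence, $\cyc(P')\leq j\leq k$. The polygon $P'$ determines $P$ and $j$, so we have constructed $\asymp kN^{n-3}$ polygons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membranes}]
We may assume that a loop exists. The root graph is connected, so the solutions of $\sum_ja_j\alpha_j=0$ form a space of dimension $n-r$. Hence, there are $\asymp N^{n-r}$ loops of length at most $N$ when $N$ is large.

A loop defines an exchange whose rows are its $n$ sides and whose cells are its steps. We map a step that raises the $i$-th coordinate onto its image so as to preserve that coordinate; this reverses the direction of travel. The sides on which the $i$-th coordinate rises partition its range into intervals, and so do the sides on which it falls. A break in a rising side occurs only at an interior division point of the falling partition. Each side is falling for exactly one coordinate, so there are at most $n-(r+1)$ breaks.

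Suppose the two partitions for some coordinate $i$ have a common interior division point. Then $\sum_{j\in J}\pm a_j=0$, where $J$ is a nonempty proper subset of the edges at the vertex $i$ of the root graph. By $2$-connectedness, some cycle passes through $i$ along one edge in $J$ and one edge outside $J$. Adding a unit flow around that cycle preserves $\sum_ja_j\alpha_j$ and changes $\sum_{j\in J}\pm a_j$. The equation is therefore nontrivial, and only $O(N^{n-r-1})$ loops are of this kind.

For any other loop, two consecutive unit intervals in the range of the $i$-th coordinate share a rising side or a falling side. As in Lemma~\ref{lem:generic}, all sides on which this coordinate varies lie in one component of the exchange. Since the root graph is connected, so is the exchange. An invariant orientation would give one sign $\varepsilon_i$ to all of the rising sides for $i$ and the sign $-\varepsilon_i$ to all of the falling sides. Then $\varepsilon_{p_j}=-\varepsilon_{q_j}$ for all $j$, contrary to the existence of an odd cycle. The exchange is thus nonorientable, and Proposition~\ref{prop:count}(a) bounds the number of loops with at most $k$ cycles by $O(kN^{n-r-1})$.
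\end{proof}

\section{Convex Polygons}\label{sec:convex}

Regard a convex grid polygon $P$ as a hexagon with side lengths $s_1,\ldots,s_6\geq0$, listed clockwise from the top. The boundary closes up if and only if
\[s_1-s_4=s_5-s_2=s_3-s_6.\]
Call this common value $t=t(P)$. Let $y=y(P)$ be the triple with entries $y_i=s_i+s_{i+3}$, and write $|y|=y_1+y_2+y_3=\perim(P)$. The pair $(y,t)$ determines $P$. It can be any integer pair such that $y_i\geq|t|$ and $y_i\equiv t\pmod2$ for all $i$ and such that at most one entry of $y$ is zero.

The horizontal grid lines cut $P$ into $(y_2+y_3)/2$ strips, so a horizontal stretch replaces $y_1$ with $|y|$. In general, a stretch preserves $t$ and performs a \dfn{move} on $y$: it replaces one entry with the sum of all three.

\begin{lemma}\label{lem:stretch}
Stretching does not change the number of trajectories. A rhombus of side length $b$ has $b$ trajectories.
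\end{lemma}

\begin{proof}
Rotation by $120^\circ$ preserves the set of beam directions, so we may assume that the stretch is horizontal. Suppose $P$ has $H$ horizontal strips. In strip $j$, a beam travels west to the left boundary. The light then zigzags northeast and southeast until it reaches the right boundary in some strip $j'$. Every trajectory contains a westward beam, so $\cyc(P)$ is the number of cycles of the permutation $j\mapsto j'$.

Extend the zigzag to an infinite zigzag $Z$ that bounces between the two horizontal supporting lines of $P$. Note that $Z$ is invariant under horizontal translation by $H$. As a point moves eastward along $Z$, its signed horizontal distance from the right boundary is nondecreasing. This distance cannot vanish on an interval because $Z$ does not run along a grid line. Hence, $Z$ meets the right boundary exactly once, and the same holds for the left boundary. The stretch translates the right boundary by $H$. It therefore translates the intersection point by $H$, and $j'$ is unchanged.

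In a rhombus with two horizontal sides, the right boundary is the left boundary translated by $H=b$. Thus, $j'=j$ for all $j$.
\end{proof}

Define the integer
\[\mu(P)=\frac{|y|+|t|}{2}-\max(y_1,y_2,y_3).\]
A stretch can be undone in the first direction only if $y_1-y_2-y_3\geq|t|$. This inequality or one of its two analogues holds precisely when $\mu(P)\leq0$. If $P$ is a rhombus, then undoing the stretch would collapse $P$ to a segment. For any other polygon with $\mu(P)\leq0$, exactly one of the three inequalities holds, and undoing that stretch gives a convex grid polygon.

Let us call $P$ a \dfn{seed} if it is a rhombus or satisfies $\mu(P)>0$. We have shown that \emph{every convex grid polygon arises from a unique seed by a unique sequence of stretches}.

Suppose $\mu=\mu(P)>0$. Three alternate sides of $P$ have lengths $(y_i+|t|)/2$; if $t=0$, choose either triple. Let $P^\circ$ be the result of shortening each of these three sides by $\mu$. The next lemma removes a family of trajectories, and that part of its proof is the convex case of a cycle-dropping operation from \cite{Zhu}.

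\begin{lemma}\label{lem:peel}
Suppose $\mu=\mu(P)>0$. If $P$ is a triangle, then $P^\circ$ is a point, for which we set $\cyc(P^\circ)=t(P^\circ)=0$. Otherwise, $P^\circ$ is a convex grid polygon. In both cases,
\[\cyc(P)=\cyc(P^\circ)+\lceil\mu/2\rceil.\]
\end{lemma}

\begin{proof}
Let $a_i=(y_i-|t|)/2$, and assume that $a_1$ is the largest of these numbers. The three chosen sides extend to an equilateral triangle of side length $S=a_1+a_2+a_3+|t|$. We recover $P$ from this triangle by cutting off corner triangles of side lengths $a_1,a_2,a_3$, and $\mu=S-2a_1$. The shortened sides have the nonnegative lengths $2a_1-a_2-a_3$, $a_1-a_3$, and $a_1-a_2$. If $a_1=0$, then $P$ is a triangle and $P^\circ$ is a point. If $a_1>0$, then at most one entry of $y(P^\circ)$ is zero, so $P^\circ$ is a polygon.

The middle $\mu$ panes on each side of the large triangle are boundary panes of $P$. In the large triangle, the beam from the $p$-th pane of a side reaches the $(S+1-p)$-th pane of the next side, for a suitable cyclic order of the sides. Beams between middle panes stay in $P$ by convexity. These $3\mu$ panes therefore form $\lfloor\mu/2\rfloor$ trajectories of length $6$, together with one trajectory of length $3$ if $\mu$ is odd.

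In a convex polygon, the panes that emit beams of a given direction form one arc of the boundary, the panes that receive them form another, and the billiards permutation matches the two arcs in reverse order. Deleting an invariant set of panes preserves this description. Hence, the restriction of $\pi_P$ to the remaining panes is $\pi_{P^\circ}$.
\end{proof}

Lemmas~\ref{lem:stretch} and~\ref{lem:peel} compute $\cyc(P)$ for every convex grid polygon. We undo a stretch when we can, pass to $P^\circ$ when $\mu(P)>0$, and stop at a rhombus or a point. For a parallelogram, this is Euclid's algorithm. For the hexagon with side lengths $2,1,2,2,1,2$, the successive values of $(y,|t|)$ are $((4,2,4),0)$, $((3,1,3),1)$, and $((2,0,2),0)$. The first two have $\mu=1$, and the last is a unit rhombus, so this hexagon has $3$ trajectories.

\begin{corollary}\label{cor:t}
Every convex grid polygon satisfies $|t(P)|\leq2\cyc(P)$.
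\end{corollary}

\begin{proof}
A rhombus or a point has $t=0$, and stretching changes neither $t$ nor $\cyc$. Passing from $P$ to $P^\circ$ changes $t$ by $\mu$ and decreases $\cyc$ by at least $\mu/2$. The result follows by induction on the perimeter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Lemma~\ref{lem:stretch}, we only need to find the seeds with one trajectory. Among the rhombi, these are the ones of side length $1$. If $\mu(P)>0$, then Lemma~\ref{lem:peel} shows that $\cyc(P)=1$ if and only if $P$ is a triangle and $\mu(P)\leq2$. For a triangle, $\mu(P)$ is the side length.
\end{proof}

We now count the polygons that arise from a given seed. Let $M(y,N)$ be the number of finite sequences of moves, including the empty sequence, that take $y$ to a triple with sum at most $N$.

\begin{lemma}\label{lem:orbit}
Let $y$ be a nonnegative triple with at most one zero entry. There is a constant $c(y)>0$ such that $M(y,N)\sim c(y)N^\beta$ as $N\to\infty$. If the largest entry of $y$ is at most twice the sum of the other two, then $M(y,N)\leq C(N/|y|)^\beta$ for an absolute constant $C$.
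\end{lemma}

\begin{proof}
Assume $y_1\leq y_2\leq y_3$. Let $M'(y,N)$ count those sequences counted by $M(y,N)$ that do not begin by replacing $y_3$. The case of four variables in \cite[Theorem~13]{GMR} states that there is a positive bounded function $h$ such that
\[M'(y,N)=h(y)(N/|y|)^\beta(1+o(1))\]
as $N/|y|\to\infty$, uniformly in $y$. Since $M'(y,N)$ is nondecreasing in $N$ and vanishes for $N<|y|$, it is at most an absolute constant times $(N/|y|)^\beta$ for all $N$.

Sorting the sequences by how many times they replace $y_3$ at the start gives
\[M(y,N)=\sum_{j\geq0}M'\big((y_1,\,y_2,\,y_3+j(y_1+y_2)),N\big).\]
We have $y_1+y_2>0$ and $\beta>1$, so dominated convergence proves the first statement. Under the additional hypothesis, the triple in the $j$-th term has sum at least $(1+j/3)|y|$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
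By Lemma~\ref{lem:stretch} and the uniqueness of seeds, the number of convex grid polygons with perimeter at most $N$ and exactly $k$ trajectories is
\begin{equation}\label{eq:seeds}
\sum_{\substack{\text{seeds }P\\ \cyc(P)=k}}M(y(P),N).
\end{equation}
Every seed satisfies the additional hypothesis in Lemma~\ref{lem:orbit}. Indeed, its largest entry is at most $|t|$ plus the sum of the other two entries, and $|t|$ is at most each entry.

Consider the seeds with at most $k$ trajectories that are not rhombi. Lemma~\ref{lem:peel} and Corollary~\ref{cor:t} show that they satisfy $1\leq\mu\leq2k$ and $|t|\leq2k$. Such a seed is determined by $t$, $\mu$, the position of a largest entry of $y$, and the other two entries. Thus, $O(\min(R^4,k^2R^2))$ of them have perimeter at most $R$. We sum over dyadic ranges of $R$ and use the inequalities $2<\beta<4$. The rhombi contribute a convergent series, so we obtain
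\begin{equation}\label{eq:sum}
\sum_{\substack{\text{seeds }P\\ \cyc(P)\leq k}}\perim(P)^{-\beta}=O(k^{4-\beta}).
\end{equation}
Together with Lemma~\ref{lem:orbit}, this gives the uniform upper bound $O(k^{4-\beta}N^\beta)$. It also allows us to apply dominated convergence in \eqref{eq:seeds}. That sum is therefore asymptotic to $c_kN^\beta$, where $c_k$ is the sum of $c(y(P))$ over the seeds with $k$ trajectories. A rhombus of side length $k$ is such a seed, so $c_k>0$.

For the uniform lower bound, we may assume $k\leq N/3$, since larger values of $k$ can be replaced with $\lfloor N/3\rfloor$. Let $q=\lfloor(k-1)/4\rfloor$. Choose integers $a_1,a_2,a_3\in[0,q]$ and $t\in[q+1,2q+1]$, and put $y_i=2a_i+t$. These choices give $(q+1)^4\geq(k/4)^4$ different polygons, all of which are seeds because $\mu\geq t-q>0$. Each has $y_i\leq k$ for all $i$, so it has perimeter at most $3k$ and hence at most $k$ trajectories. Moves are linear and preserve entrywise inequalities, so
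\[M(y,N)\geq M((1,1,1),N/k).\]
As $N/k\geq3$, Lemma~\ref{lem:orbit} shows that the right side is at least a positive constant times $(N/k)^\beta$. Summing over these seeds completes the proof.
\end{proof}

\section{Remaining Questions}\label{sec:conclusion}

\subsection{Even Numbers of Sides}
When $n$ is even, the main term in Theorem~\ref{thm:parity} comes from polygons that use two directions. For polygons that use all three, we have proved only the upper bound $O(N^{n-3})$ on the number with one trajectory. Theorem~\ref{thm:convex} shows that the true order for convex hexagons is $N^\beta$, with $2<\beta<3$. Is there an analogous exponent strictly between $n-4$ and $n-3$ for every even $n\geq6$?

\subsection{Constants and Limit Laws}
For odd $n$, we have found the order of the number of polygons with one trajectory, but not an asymptotic formula. The construction in Section~\ref{sec:typical} suggests that a leading constant should involve Masur--Veech volumes. It would also be interesting to describe the limit law in Theorem~\ref{thm:dichotomy}(b) explicitly for a nonconvex shape.

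\subsection{Many Sides}
Our constants grow quickly with $n$ because we sum over all diagrams. The method gives no information when the number of sides is comparable to the perimeter. A natural model in that range is a uniformly random polygon of perimeter $N$ that meets every grid line in a connected set. How many trajectories does such a polygon have?

\end{document}
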